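\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\md}{\underline{d}}
\newcommand{\me}{\underline{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\indeg}{indeg}

\title{A dimension count for effective loci on nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the main results of Christ's paper \emph{On the rank of general linear series on stable curves} from one elementary dimension count. These are the criterion for the existence of a Theta divisor in degree $g-1$, the bound $g-2$ for the dimension of the effective locus in smaller degrees, and the characterization of semistability in degree $g$ by the Abel map. The count also determines the dimension of the effective locus for every multidegree on every connected nodal curve. One further assertion of that paper, that an effective semistable multidegree always gives a component of the expected dimension, is false. We give a counterexample of genus $6$ and prove a corrected statement.
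\end{abstract}

\maketitle

\section{Introduction}

On a smooth curve of genus $g$, the line bundles of degree $d$ with a non-zero section form a family of dimension at most $d$. The reason is that such a line bundle is determined by the $d$ zeros of the section.

Now let $X$ be a connected nodal curve of genus $g$, and fix a multidegree $\md$ of total degree $d$. A section may vanish on entire components of $X$, and then it says nothing about the line bundle there. As a result, the \emph{effective locus}
\[
W_{\md}(X)=\left\{[L]\in\Pic^{\md}(X)\mid h^0(X,L)\geq 1\right\}
\]
can have dimension larger than the expected dimension $d$. It can also be empty. For total degree $g-1$ it was studied by Beauville \cite{Bea}, Alexeev \cite{Ale}, Caporaso \cite{CapTheta}, and Coelho and Esteves \cite{CoE}. Building on this work, Christ \cite{Chr} studied it in all degrees, for multidegrees that are \emph{semistable} in the sense of \cite{CapComp}.

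The point of this paper is that counting zeros still works. One cuts $X$ at the nodes where the section vanishes, and counts zeros on one of the resulting pieces. The excess over the expected dimension is then bounded by the very quantity that semistability controls.

\subsection{Results}
An orientation $O$ of the dual graph $\GG_X$ defines a multidegree $\md_O$, whose value on a component $X_v$ of geometric genus $g_v$ is $g_v-1+\indeg_O(v)$. These are exactly the semistable multidegrees of total degree $g-1$; we include the short proof as Lemma~\ref{lma:hakimi}. We give new proofs of the following three theorems.

\begin{thm}[{\cite[Theorem 1.1]{Chr}}]\label{thm:1}
Suppose $X$ is stable and $d=g-1$. Then $W_{\md}(X)$ has codimension $1$ in $\Pic^{\md}(X)$ precisely when $\md$ is semistable, say $\md=\md_O$, and in addition some $g_v$ is positive or $O$ has a directed cycle.
\end{thm}

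\begin{thm}[{\cite[Theorem 1.2, first assertion]{Chr}}]\label{thm:2}
Suppose $X$ is stable, $\md$ is semistable and $d\leq g-2$. Then $\dim W_{\md}(X)\leq g-2$.
\end{thm}

If $\md$ is effective, the \emph{rational Abel map} $\alpha_{\md}$ sends a tuple of smooth points $p_1,\dots,p_d$, of which $\md_v$ lie on $X_v$, to $\cO_X(p_1+\dots+p_d)$. Its image is denoted by $A_{\md}(X)$.

\begin{thm}[{\cite[Theorem 1.3]{Chr}}]\label{thm:3}
Suppose $X$ is stable and $d=g$. Then $\md$ is semistable precisely when it is effective and $A_{\md}(X)$ is dense in $\Pic^{\md}(X)$.
\end{thm}

See Theorems~\ref{thm:theta}, \ref{thm:small} and \ref{thm:g}, which also contain the more detailed forms given in \cite[Theorem 4.8, Proposition 5.4 and Theorem 5.10]{Chr}.

All three follow from the count in Proposition~\ref{prop:count}, which needs no stability assumption and in fact gives an exact formula. For a subcurve $Z$, let $\chi_Z$ be the Euler characteristic of $L|_Z$, where $L$ is any line bundle of multidegree $\md$. Call a connected subcurve $Y$ \emph{admissible} if $\md_v\geq |X_v\cap Y^c|$ for all $X_v\subset Y$, where $Y^c$ is the complementary subcurve.

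\begin{thm}\label{thm:formula}
Let $\md$ be any multidegree on a connected nodal curve $X$. Then $W_{\md}(X)$ is non-empty if and only if there is an admissible subcurve, and in this case
\[
\dim W_{\md}(X)=\min\Big\{g,\ \max_{Y\text{ admissible}}\left(d-\chi_{Y^c}\right)\Big\}.
\]
\end{thm}

There is one assertion in the main theorems of \cite{Chr} that we do not prove, because it is false. The second assertion of \cite[Theorem 1.2]{Chr} says that $W_{\md}(X)$ has an irreducible component of dimension $d$ whenever $\md$ is effective and semistable with $d\leq g-2$, and the component is identified there as the closure of $A_{\md}(X)$. In Example~\ref{ex:counter} these hypotheses hold with $g=6$ and $d=1$, but $W_{\md}(X)$ has pure dimension $2$. The correct condition for the Abel map to give a component is the following.

\begin{thm}\label{thm:abel}
Let $\md$ be an effective multidegree of total degree $d\leq g$ on a connected nodal curve $X$. The following are equivalent:
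\begin{enumerate}
\item The closure of $A_{\md}(X)$ is an irreducible component of $W_{\md}(X)$.
\item $\dim A_{\md}(X)=d$.
\item $h^1(Z,\cO_Z)-d_Z\leq g-d$ for every subcurve $Z$, where $d_Z$ is the total degree of $\md$ on $Z$.
\end{enumerate}
\end{thm}

The original assertion remains true if $d=g-2$, or if $X$ has no three pairwise disjoint components. See Corollary~\ref{cor:repair}.

\medskip

We now compare with earlier arguments. In \cite{Chr}, Theorem~\ref{thm:1} is obtained from Beauville's lemma on the existence of line bundles without sections \cite[Lemma 2.1]{Bea} and an induction on the dual graph. Theorems~\ref{thm:2} and \ref{thm:3} are reduced to degree $g-1$. This uses the description of the components of Theta divisors in \cite{CoE}, which rests on \cite{CapTheta}, together with results of \cite{CC} and \cite{CapLin} and combinatorial lemmas comparing different total degrees. None of this is needed here, and Beauville's lemma is a consequence of the count. Beyond the basic theory of line bundles and Picard varieties of nodal curves, we use only the codimension bound for degeneracy loci.

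The closest earlier argument is due to Coelho and Esteves. They sort effective line bundles by the support of a section \cite[Proposition 2.1]{CoE}, which already gives the non-emptiness criterion in Theorem~\ref{thm:formula}. In degree $g-1$ they also estimate the dimension of the resulting loci by counting zeros \cite[Proposition 3.4]{CoE}, while taking the theorems of Beauville and Caporaso as input. Proposition~\ref{prop:count} is a variant of their decomposition, in which we normalize at all nodes where the section vanishes, so that no closures or limits occur. Our contribution is to show that this count suffices on its own, in every degree.

The sufficiency of condition (3) in Theorem~\ref{thm:abel} is essentially an instance of Rado's theorem on independent transversals \cite{Rad}, although we prove it directly. Classes of effective divisors of degree at most $g$ on reducible curves were also studied by Izosimov \cite[Propositions 1.11 and 1.13]{Izo}, who calls the semistable multidegrees of degree $g$ uniform. Podelski \cite[Section 3.1]{Pod} studies components of $W_{\md}(X)$ on seminormal curves by means of numerical conditions on $\md$. Theorem~\ref{thm:abel} may overlap with these results, and we claim no priority for it.

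\subsection{Structure of the paper}
Section~\ref{sec:notation} sets up notation. Section~\ref{sec:count} contains the dimension count and the proof of Theorem~\ref{thm:formula}. We apply it to $d=g-1$ in Section~\ref{sec:theta}, and to $d\leq g-2$ and $d=g$ in Section~\ref{sec:other}. This completes the proofs of Theorems~\ref{thm:1}--\ref{thm:3}. Section~\ref{sec:expected} contains the proof of Theorem~\ref{thm:abel} and the counterexample.

\section{Notations and Conventions}\label{sec:notation}

The ground field is algebraically closed, of any characteristic. Curves are projective and reduced, with at worst nodes. The curve $X$ is always connected, of arithmetic genus $g$, and it is \emph{stable} if its dualizing sheaf $\omega_X$ is ample. The dual graph $\GG_X$ has a vertex $v$ for each irreducible component $X_v$ and an edge for each node. We write $g_v$ for the geometric genus of $X_v$.

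A \emph{subcurve} $Z$ is a union of irreducible components. It may be disconnected or empty, but connected subcurves are non-empty. We write $Z^c$ for the union of the remaining components, and put $\delta_Z=|Z\cap Z^c|$ and $g(Z)=1-\chi(\cO_Z)$. Then
\begin{equation}\label{eq:genus}
g(Z)-1=|E(\GG_Z)|+\sum_{X_v\subset Z}(g_v-1),
\qquad
g=g(Z)+g(Z^c)+\delta_Z-1.
\end{equation}

A \emph{multidegree} $\md$ assigns an integer $\md_v$ to each vertex, and is \emph{effective} if all $\md_v\geq 0$. We put $d_Z=\sum_{X_v\subset Z}\md_v$ and $d=d_X$. For $L$ of multidegree $\md$, we set
\[
\chi_Z\coloneqq\chi(Z,L|_Z)=d_Z-g(Z)+1.
\]
Thus $\chi_\emptyset=0$ and $\chi_X=d-g+1$. By \eqref{eq:genus}, every subcurve $Y$ satisfies
\begin{equation}\label{eq:key}
(d_Y-\delta_Y)+\big(g-g(Y)\big)=d-\chi_{Y^c}.
\end{equation}

For effective $\md$, the source of the Abel map is $\prod_v (X_v^{\mathrm{sm}})^{\md_v}$, where $X_v^{\mathrm{sm}}$ consists of the points of $X_v$ that are smooth on $X$. Hence $A_{\md}(X)$ is a non-empty irreducible constructible subset of $W_{\md}(X)$, of dimension at most $d$. If $\md$ is not effective, we set $A_{\md}(X)=\emptyset$. The empty set has dimension $-\infty$.

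For any curve $C$ and multidegree $\me$, the variety $\Pic^{\me}(C)$ is a torsor under a smooth connected algebraic group of dimension $h^1(C,\cO_C)$; see \cite[Section 9.2]{BLR}. This dimension is $g(C)$ if $C$ is connected. Suppose $f\colon C\to X$ is a partial normalization of a subcurve. Then the pull-back $f^*$ maps $\Pic^{\md}(X)$ onto the corresponding component of $\Pic(C)$: given a line bundle on $C$, choose one of the right multidegree on the complementary subcurve, and glue the fibers over the nodes arbitrarily. The fibers of $f^*$ are translates of one another. So for a constructible subset $T$ of the target,
\begin{equation}\label{eq:pullback}
\dim\,(f^*)^{-1}(T)=\dim T+g-h^1(C,\cO_C).
\end{equation}

\section{Semistable multidegrees and effective loci}\label{sec:count}

We express semistability through Euler characteristics in Subsection~\ref{subsec:ss}, and recall the usual lower bound for the dimension of $W_{\md}(X)$ in Subsection~\ref{subsec:lower}. The count itself is in Subsection~\ref{subsec:count}.

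\subsection{Semistable multidegrees}\label{subsec:ss}
Let $X$ be stable, and put
\[
\lambda_Z=\frac{\deg(\omega_X|_Z)}{2g-2}=\frac{2g(Z)-2+\delta_Z}{2g-2}.
\]
Then $\lambda_Z+\lambda_{Z^c}=1$, and $\lambda_Z>0$ if $Z\neq\emptyset$. In this notation, \cite[Definition 3.1]{Chr} reads as follows.

\begin{defn}\label{def:ss}
The multidegree $\md$ is \emph{semistable} if $\chi_Z\geq\lambda_Z\,\chi_X$ for all subcurves $Z$.
\end{defn}

Since $\chi_Z$ is an integer, we obtain:
\begin{enumerate}
\item[(S1)] For $d=g-1$, semistability means that $\chi_Z\geq 0$ for all $Z$.
\item[(S2)] For $d=g$, semistability means that $\chi_Z\geq 1$ for all $Z\neq\emptyset$.
\item[(S3)] For $d\leq g-2$, semistability implies that $\chi_Z\geq d-g+2$ for all $Z\neq X$.
\end{enumerate}
For (S3), note that $\chi_X<0$ and $\lambda_Z<1$, so that $\chi_Z>\chi_X$.

\subsection{The lower bound}\label{subsec:lower}
The next lemma and its proof are standard; compare \cite[Proposition 2.2]{Bea}.

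\begin{lma}\label{lma:lower}
For any connected curve $X$, the locus $W_{\md}(X)$ is closed, and all of its irreducible components have dimension at least $\min\{d,g\}$.
\end{lma}

\begin{proof}
If $d\geq g$, then $W_{\md}(X)=\Pic^{\md}(X)$ by Riemann--Roch. Let $d<g$. Choose a sum $E$ of $n\geq g-d$ smooth points such that $\omega_X\otimes L^{-1}(-E)$ has negative degree on every component, for $L$ of multidegree $\md$. Then $H^1(X,L(E))=0$ for all such $L$. By cohomology and base change for a Poincar\'e bundle, the evaluation maps
\[
H^0(X,L(E))\to H^0(E,L(E)|_E)
\]
are the fibers of a map of vector bundles on $\Pic^{\md}(X)$, of ranks $m=n+d-g+1\leq n$ and $n$. The kernel at $[L]$ is $H^0(X,L)$. So $W_{\md}(X)$ is locally defined by the maximal minors of an $n\times m$ matrix. Every component of such a locus has codimension at most $n-m+1=g-d$, by \cite[Theorem 14.4(b)]{Ful}.
\end{proof}

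\subsection{Counting zeros}\label{subsec:count}
Consider pairs $(Y,S)$, where $Y$ is a subcurve and $S$ is a set of nodes of the curve $Y$, such that the normalization $C$ of $Y$ at $S$ is connected. There are finitely many such pairs. Let $f\colon C\to X$ be the natural map, and let $B$ be the sum of the points of $C$ lying over $(Y\cap Y^c)\cup S$. These are smooth points of $C$, and
\[
\deg B=\delta_Y+2|S|,\qquad g(C)=g(Y)-|S|.
\]
Writing $\me$ for the multidegree of $(f^*L)(-B)$, we define
\[
W(Y,S)\coloneqq\left\{[L]\in\Pic^{\md}(X)\ \middle|\ [(f^*L)(-B)]\in A_{\me}(C)\right\}.
\]
In particular, $W(X,\emptyset)=A_{\md}(X)$.

\begin{prop}\label{prop:count}
For any connected curve $X$ and any $\md$, the sets $W(Y,S)$ cover $W_{\md}(X)$. The set $W(Y,S)$ is empty unless $Y$ is admissible, and
\[
\dim W(Y,S)\leq d-\chi_{Y^c}-|S|.
\]
\end{prop}

\begin{proof}
Let $s$ be a non-zero section of $L$. Normalize $X$ at all nodes where $s$ vanishes, and let $C$ be a connected component of the result on which $s$ is not identically zero. Let $Y$ be the image of $C$ in $X$, and $S$ the set of nodes of $Y$ where $s$ vanishes. Then $C$ is the normalization of $Y$ at $S$.

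By construction, $f^*s$ vanishes at no node of $C$. As $C$ is connected, it therefore vanishes on no irreducible component of $C$, and its zeros form a divisor supported at smooth points of $C$. The nodes in $Y\cap Y^c$ are among those we normalized, because $C$ is a connected component. So this divisor contains $B$, and $[L]\in W(Y,S)$.

If $W(Y,S)\neq\emptyset$, then $0\leq\me_v\leq\md_v-|X_v\cap Y^c|$ for all $X_v\subset Y$, so $Y$ is admissible. Finally, $\dim A_{\me}(C)$ is at most the total degree of $\me$. By \eqref{eq:pullback} and \eqref{eq:key},
\[
\dim W(Y,S)\leq\big(d_Y-\delta_Y-2|S|\big)+\big(g-g(Y)+|S|\big)=d-\chi_{Y^c}-|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Proposition~\ref{prop:count} gives the upper bound, and shows that $W_{\md}(X)$ is empty if no subcurve is admissible. Conversely, let $Y$ be admissible. The multidegree $\me$ of $L|_Y(-Y\cap Y^c)$ is then effective, so $W_{\me}(Y)\neq\emptyset$. By Lemma~\ref{lma:lower}, $W_{\me}(Y)$ has dimension at least $\min\{d_Y-\delta_Y,g(Y)\}$. Sections of $L|_Y(-Y\cap Y^c)$ extend by zero to sections of $L$. Hence $W_{\md}(X)$ contains the preimage of $W_{\me}(Y)$ under $L\mapsto L|_Y(-Y\cap Y^c)$. By \eqref{eq:pullback} and \eqref{eq:key}, this preimage is non-empty of dimension at least $\min\{d-\chi_{Y^c},g\}$.
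\end{proof}

\section{Theta divisors}\label{sec:theta}

In this section $X$ is stable and $d=g-1$. It remains to translate semistability and admissibility into the language of orientations. We do this in Subsections~\ref{subsec:orient} and \ref{subsec:exist}, respectively.

\subsection{Graph orientations}\label{subsec:orient}
For an orientation $O$ of $\GG_X$, let $\indeg_O(v)$ be the number of edges pointing to $v$, and let $(\md_O)_v=g_v-1+\indeg_O(v)$. A loop contributes $1$ to $\indeg_O(v)$, and counts as a directed cycle. The following is Hakimi's theorem \cite{Hak}; see also \cite[Proposition 3.6]{Ale}. For completeness we give the usual proof by reversing paths.

\begin{lma}\label{lma:hakimi}
A multidegree $\md$ of total degree $g-1$ is semistable exactly when it is of the form $\md_O$.
\end{lma}

\begin{proof}
By \eqref{eq:genus}, the total degree of $\md_O$ on a subcurve $Z$ is $g(Z)-1$ plus the number of edges pointing from $Z^c$ to $Z$. So $\md_O$ has total degree $g-1$, and is semistable by (S1).

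Conversely, let $\md$ be semistable, and choose $O$ minimizing $\sum_v|(\md_O)_v-\md_v|$. If $\md_O\neq\md$, there is a vertex $v$ with $(\md_O)_v>\md_v$. Let $Z$ be the subcurve given by $v$ and all vertices with a directed path to $v$. No edge points from $Z^c$ to $Z$, so $\md_O$ has total degree $g(Z)-1\leq d_Z$ on $Z$. Hence $(\md_O)_u<\md_u$ for some vertex $u$ of $Z$. Reversing a directed path from $u$ to $v$ raises $\md_O$ by one at $u$, lowers it by one at $v$, and changes nothing else. This contradicts minimality.
\end{proof}

\subsection{Existence of Theta divisors}\label{subsec:exist}
Together with Lemma~\ref{lma:hakimi}, the next statement gives Theorem~\ref{thm:1}.

\begin{thm}\label{thm:theta}
Suppose $X$ is stable and $d=g-1$.
\begin{enumerate}
\item If $\md$ is semistable, then $W_{\md}(X)$ is empty or of pure dimension $g-1$. Otherwise, $W_{\md}(X)=\Pic^{\md}(X)$.
\item If $\md=\md_O$, then $W_{\md}(X)\neq\emptyset$ if and only if some $g_v$ is positive or $O$ has a directed cycle.
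\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\md$ is semistable, then $\dim W_{\md}(X)\leq g-1$ by (S1) and Proposition~\ref{prop:count}. Purity follows from Lemma~\ref{lma:lower}. Otherwise $\chi_Z<0$ for some $Z$. Since $H^1(X,L)$ surjects onto $H^1(Z,L|_Z)$, every $L$ of multidegree $\md$ then has
\[
h^0(X,L)=h^1(X,L)\geq h^1(Z,L|_Z)\geq-\chi_Z>0.
\]

(2) By Theorem~\ref{thm:formula}, we have to decide whether an admissible subcurve exists. For a subcurve $Y$ and $X_v\subset Y$, let $a_v$ be the number of edges of $\GG_Y$ pointing to $v$, and $b_v$ the number of edges pointing from $v$ to $Y^c$. Then
\[
\md_v-|X_v\cap Y^c|=g_v-1+a_v-b_v.
\]
If $Y$ is admissible and all $g_v$ vanish, then $a_v\geq1$ at every vertex of $\GG_Y$. Walking backwards along edges of $\GG_Y$, we find a directed cycle.

Conversely, suppose that $g_u>0$ or that $u$ lies on a directed cycle. Let $Y$ be the subcurve given by $u$ and all vertices that can be reached from $u$ by a directed path. Then $Y$ is connected, and each of its vertices has $b_v=0$ and $g_v+a_v\geq1$. So $Y$ is admissible.
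\end{proof}

\section{The cases \texorpdfstring{$d\leq g-2$}{d <= g-2} and \texorpdfstring{$d=g$}{d = g}}\label{sec:other}

Here we prove Theorems~\ref{thm:2} and \ref{thm:3}. The proofs are independent of Section~\ref{sec:theta}.

\subsection{Dimension of special loci}
For $d\geq g$, the \emph{special locus} in $\Pic^{\md}(X)$ consists of the line bundles with $h^0(X,L)>d-g+1$.

\begin{thm}\label{thm:small}
Suppose $X$ is stable and $\md$ is semistable.
\begin{enumerate}
\item If $d\leq g-2$, then $\dim W_{\md}(X)\leq g-2$. For $d=g-2$, this locus is empty or of pure dimension $g-2$.
\item If $d\geq g$, then the special locus has dimension at most $g-2$. For $d=g$, it is empty or of pure dimension $g-2$.
\end{enumerate}
\end{thm}

\begin{proof}
By (S3), we have $d-\chi_{Y^c}\leq g-2$ for every non-empty $Y$. So (1) follows from Proposition~\ref{prop:count} and Lemma~\ref{lma:lower}.

For (2), put $M=\omega_X\otimes L^{-1}$. By Riemann--Roch, $L$ is special exactly when $h^0(X,M)\geq1$. The multidegree of $M$ has total degree $2g-2-d\leq g-2$. It is semistable, since by \eqref{eq:genus}
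\[
\chi(M|_Z)=\delta_Z-\chi_Z=\chi_{Z^c}-\chi_X\geq(\lambda_{Z^c}-1)\chi_X=\lambda_Z\,\chi(M).
\]
Thus (2) follows from (1).
\end{proof}

\subsection{Characterizing semistability}

\begin{thm}\label{thm:g}
Suppose $X$ is stable and $d=g$. The following are equivalent:
\begin{enumerate}
\item $\md$ is semistable.
\item $\md$ is effective and $A_{\md}(X)$ is dense in $\Pic^{\md}(X)$.
\item For some $L$ of multidegree $\md$, the space $H^0(X,L)$ is spanned by one section, which vanishes identically on no component of $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Riemann--Roch, $W_{\md}(X)=\Pic^{\md}(X)$, so the sets $W(Y,S)$ cover $\Pic^{\md}(X)$. By (S2) and Proposition~\ref{prop:count}, those with $(Y,S)\neq(X,\emptyset)$ have dimension less than $g$. Hence $W(X,\emptyset)=A_{\md}(X)$ is dense. In particular it is non-empty, so $\md$ is effective. This is (2).

Assume (2), and let $Z$ be a connected subcurve. Restriction maps $\Pic^{\md}(X)$ onto $\Pic^{\md|_Z}(Z)$, and maps $A_{\md}(X)$ into $A_{\md|_Z}(Z)$. So the latter set is dense, which forces $d_Z\geq g(Z)$, that is, $\chi_Z\geq1$. As $\chi_Z$ is additive over connected components, (1) follows from (S2).

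If (1) and (2) hold, then by Theorem~\ref{thm:small} some $[L]\in A_{\md}(X)$ is not special, and this $L$ satisfies (3). Finally, let $L$ be as in (3). Then $h^1(X,L)=0$, and hence $h^1(Z,L|_Z)=0$ for all $Z$. So $\chi_Z=h^0(Z,L|_Z)\geq1$ for $Z\neq\emptyset$, which is (1).
\end{proof}

\section{Components of expected dimension}\label{sec:expected}

We turn to the second assertion of \cite[Theorem 1.2]{Chr}. We prove a corrected version in Subsection~\ref{subsec:abel}, and show in Subsection~\ref{subsec:counter} that the original one fails.

\subsection{The image of the Abel map}\label{subsec:abel}

\begin{proof}[Proof of Theorem~\ref{thm:abel}]
By Lemma~\ref{lma:lower}, (1) implies (2). The restriction of $A_{\md}(X)$ to a subcurve $Z$ has dimension at most $d_Z$. So \eqref{eq:pullback} gives $\dim A_{\md}(X)\leq d_Z+g-h^1(Z,\cO_Z)$, and (2) implies (3).

Assume (3). Putting $Y=Z^c$ and using Serre duality, we can write it as
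\begin{equation}\label{eq:rado}
h^0(Y^c,\omega_{Y^c})\leq g-d_Y\quad\text{for all subcurves }Y.
\end{equation}
We claim that some sum $D$ of smooth points, of multidegree $\md$, has $h^0(X,\omega_X(-D))\leq g-d$. We use induction on $d$, the case $d=0$ being clear. Condition \eqref{eq:rado} is preserved when an entry of $\md$ is lowered. By induction and semicontinuity, a general $D$ of multidegree $\md$ therefore satisfies
\[
h^0\big(X,\omega_X(-D+p)\big)\leq g-d+1\quad\text{for every point $p$ of $D$.}
\]
Let $Y$ be the union of the components that meet $D$, so that $d_Y=d$. The sections of $\omega_X$ vanishing on $Y$ are the sections of $\omega_X|_{Y^c}(-Y\cap Y^c)=\omega_{Y^c}$. If all sections of $\omega_X(-D)$ vanish on $Y$, the claim thus follows from \eqref{eq:rado}. Otherwise, some $t\in H^0(X,\omega_X(-D))\subset H^0(X,\omega_X)$ is non-zero at a point $q\in X_v^{\mathrm{sm}}$ with $X_v\subset Y$. Let $p$ be a point of $D$ on $X_v$. The section $t$ shows that $q$ is not a base point of $\omega_X(-D+p)$, so $D-p+q$ satisfies the claim.

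For $D$ as in the claim, Riemann--Roch gives $h^0(X,\cO_X(D))=1$. Let $N\subset\Pic^{\md}(X)$ be the locus of line bundles having a non-zero section that vanishes at some node. It is closed, by semicontinuity of $h^0(X,L\otimes\mathcal I_x)$ for the ideal sheaf $\mathcal I_x$ of each node $x$, and it does not contain $[\cO_X(D)]$. Since $X$ is connected, a non-zero section that vanishes at no node has finitely many zeros, all at smooth points. Hence $W_{\md}(X)\setminus N\subset A_{\md}(X)$. So the irreducible set $A_{\md}(X)$ contains a non-empty open subset of $W_{\md}(X)$, which gives (1).
\end{proof}

\begin{cor}\label{cor:repair}
Suppose $X$ is stable, and $\md$ is effective and semistable with $d\leq g-2$. If $d=g-2$, or if $X$ has no three pairwise disjoint irreducible components, then $W_{\md}(X)$ has an irreducible component of dimension $d$.
\end{cor}

\begin{proof}
As $W_{\md}(X)\neq\emptyset$, the first case follows from Theorem~\ref{thm:small}. In the second case, every subcurve $Z$ has at most two connected components. For $Z\neq X$, (S3) then gives
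\[
h^1(Z,\cO_Z)-d_Z=h^0(Z,\cO_Z)-\chi_Z\leq2-(d-g+2)=g-d.
\]
For $Z=X$ the left side equals $g-d$. So Theorem~\ref{thm:abel} applies.
\end{proof}

\subsection{A counterexample}\label{subsec:counter}
By Corollary~\ref{cor:repair}, a counterexample needs at least four irreducible components. Four suffice. The example uses the known fact that the Abel map contracts a smooth rational component all of whose nodes are separating; see \cite{CaE}.

\begin{ex}\label{ex:counter}
Let $X$ be obtained from $R=\mathbb P^1$ by attaching smooth curves $X_1,X_2,X_3$ of genus $h\geq2$ at three distinct points $p_1,p_2,p_3$. Then $X$ is stable of genus $g=3h$. Let $\md$ have value $1$ on $R$ and $0$ on each $X_i$. It is effective, and $d=1\leq g-2$.

Since $(g-1)\lambda_Z=g(Z)-1+\delta_Z/2$, the inequality of Definition~\ref{def:ss} for $d=1$ is equivalent to
\[
d_Z+\frac{\delta_Z}{2}\geq\lambda_Z.
\]
If $R\subset Z$, it holds because $d_Z=1$. Otherwise $Z$ is a union of $j$ of the $X_i$, and it reads $j/2\geq j(2h-1)/(6h-2)$, which also holds. So $\md$ is semistable. The inequalities are even strict for $Z\neq\emptyset,X$.

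The dual graph is a tree, so restriction to the $X_i$ gives an isomorphism
\[
\Pic^{\md}(X)\simeq J_1\times J_2\times J_3,\qquad J_i=\Pic^0(X_i).
\]
Let $L$ correspond to $(L_1,L_2,L_3)$. If $L_i$ is trivial, every value at $p_i$ extends uniquely to a section on $X_i$. If not, every section of $L$ vanishes on $X_i$, and in particular at $p_i$. Therefore
\[
H^0(X,L)\simeq H^0\Big(R,\ \cO_R(1)\big(-\textstyle\sum_{L_i\not\simeq\cO_{X_i}}p_i\big)\Big).
\]
This space is non-zero exactly when at most one $L_i$ is non-trivial. Hence
\[
W_{\md}(X)=\big(J_1\times\{0\}\times\{0\}\big)\cup\big(\{0\}\times J_2\times\{0\}\big)\cup\big(\{0\}\times\{0\}\times J_3\big).
\]
All three irreducible components have dimension $h\geq 2$, so none has dimension $d=1$. For $h=2$ we obtain the example of genus $6$ from the introduction.
\end{ex}

\begin{rmk}
The proof of \cite[Theorem 6.5]{Chr} uses that the Abel map of any effective semistable multidegree of total degree $g-1$ has an image of dimension $g-1$. This statement is recorded in \cite[Proposition 3.2(ii)]{CoE}, with a reference to \cite[Proposition 3.2.1]{CapTheta}, and it fails on the curve of Example~\ref{ex:counter}. Indeed, orienting all three edges towards $R$ gives the effective semistable multidegree with value $2$ on $R$ and $h-1$ on each $X_i$. Moving the two points on $R$ does not change the line bundle, so the image of the Abel map has dimension $3h-3=g-3$. None of our proofs uses this statement.
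\end{rmk}

\end{document}
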